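\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[2-D Navier--Stokes system with striated viscosity]
{An elementary proof of global well-posedness for the 2-D inhomogeneous Navier--Stokes system with striated viscosity}
\author{Claude}
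\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Paicu and Zhang on the 2-D inhomogeneous incompressible Navier--Stokes system whose viscosity is close to a constant and is regular only along a family of vector fields. At each point, the velocity gradient and the pressure are determined by the tangential derivative of the velocity and by the normal stress. A single application of the $L^p$ estimate for the constant coefficient Stokes system puts these two quantities in $W^{1,p}$, and the Lipschitz bound for the velocity follows from Sobolev's inequality. Neither Littlewood--Paley theory nor commutator theorems for singular integrals are used.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the global well-posedness theorem of Paicu and Zhang \cite{PZ} for the system
\begin{equation}\label{INS}
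\left\{\begin{aligned}
&\p_t\rho+\dive(\rho u)=0,\qquad (t,x)\in\R^+\times\R^2,\\
&\p_t(\rho u)+\dive(\rho u\otimes u)-\dive\bigl(2\mu(\rho)\cM(u)\bigr)+\na\Pi=0,\\
&\dive u=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $\Pi$. We write $\cM(u)=\frac12(\na u+\na u^T)$, and the viscosity law $\mu$ is a smooth positive function on $[0,\infty[$. By a \emph{solution} we mean a pair with $\rho\ge0$ bounded and $u\in L^\infty_{\rm loc}(\R^+;H^1)$ that satisfies \eqref{INS}, initial conditions included, in the usual weak sense.

Global weak solutions of finite energy were constructed by Lions \cite{Lions}. On the torus, Desjardins \cite{Des} propagated the $H^1$ regularity of the velocity when $\mu(\rho_0)$ is uniformly close to $1$; see \cite{PW} for recent extensions. These results do not give the bound $\na u\in L^1_t(L^\infty)$ on which uniqueness rests. That bound was obtained in \cite{AZ,HP} for densities regular enough to be continuous. Paicu and Zhang were able to allow jumps by using the following notion of Chemin \cite{Ch}.

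\begin{defi}
A family $X=(X_\la)_{\la\in\Lambda}$ of continuous solenoidal vector fields on $\R^2$ is non-degenerate if
\[
I(X):=\inf_{x\in\R^2}\sup_{\la\in\Lambda}|X_\la(x)|>0.
\]
For a bounded function $f$ we set $\p_{X_\la}f:=\dive(fX_\la)$.
\end{defi}

The result to be proved is the following.

\begin{thm}[Paicu--Zhang]\label{thm}
Let $p\in\,]2,\infty[$ and $\delta\in\,]1/p,1/2[$. Let $u_0\in\dot H^{-2\delta}\cap H^1$ be solenoidal, and let $0<m\le\rho_0\le M$ with $\rho_0-1\in L^2$. Let $X$ be a non-degenerate family such that $\sup_\la\|\p_{X_\la}\mu(\rho_0)\|_{L^\infty}\le C_{\mu,X}$ and
\[
\kappa_0:=\frac1{I(X)}\Bigl(C_{\mu,X}+\sup_\la\bigl(\|X_\la\|_{L^\infty}+\|\na X_\la\|_{L^p}\bigr)\Bigr)<\infty .
\]
There is $c_0>0$, depending only on $p,\delta,m,M$, $\|\rho_0-1\|_{L^2}$ and $\|u_0\|_{\dot H^{-2\delta}\cap H^1}$, such that if
\begin{equation}\label{small}
\|\mu(\rho_0)-1\|_{L^\infty}\le\e_0:=(c_0/\kappa_0)^{\frac p{p-2}},
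\end{equation}
then \eqref{INS} has a unique global solution with $u\in L^\infty(\R^+;H^1)$ and $\na u\in L^1(\R^+;L^\infty)$. With $D_t=\p_t+u\cdot\na$ and $\jt=(1+t^2)^{1/2}$, it satisfies, for every $\gamma\in\,]0,\delta[$,
\begin{gather}
\|\jt^\delta u\|_{L^\infty(L^2)}+\|\jt^\gamma\na u\|_{L^2(L^2)}+\|\jt^{\frac12+\gamma}\na u\|_{L^\infty(L^2)}+\|\jt^{\frac12+\gamma}(u_t,D_tu)\|_{L^2(L^2)}\le C_0,\label{dec1}\\
\|\sqrt t\jt^{\frac12+\gamma}D_tu\|_{L^\infty(L^2)}+\|\sqrt t\jt^{\frac12+\gamma}\na D_tu\|_{L^2(L^2)}\le C_0,\label{dec2}
\end{gather}
where $C_0$ depends only on $\gamma,\delta,m,M$, $\|\rho_0-1\|_{L^2}$ and $\|u_0\|_{\dot H^{-2\delta}\cap H^1}$.

Moreover, the push-forwards $X_\la(t)$ of the $X_\la$ by the flow of $u$ form a non-degenerate family for every $t$. They are bounded in $L^\infty\cap\dot W^{1,p}$ uniformly in $t$ and $\la$, they belong to $L^\infty(\R^+;W^{1,p})$ whenever $X_\la\in W^{1,p}$, and
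\[
\sup_{t\ge0}\,\sup_\la\|\p_{X_\la(t)}\mu(\rho(t))\|_{L^\infty}\le C_{\mu,X}.
\]
\end{thm}

\begin{rmk}
This contains the main theorem of \cite{PZ} (Theorem 1.2 in the arXiv version, whose numbering we follow). There too the threshold $\e_0$ depends on the data and on the suprema that appear in $\kappa_0$; see \cite[Proposition 2.6]{PZ}. The first weight in \eqref{dec2} is slightly better than the one stated there, and we do not assume \eqref{dec1} or \eqref{dec2} for uniqueness. We do not discuss the application to $H^3$ interfaces in \cite[Theorem 1.3]{PZ}, which requires more regularity of $u_0$.
\end{rmk}

In \cite{PZ} the Lipschitz bound comes from an $L^\infty$ estimate for double Riesz transforms of striated functions. It relies on Bony's decomposition, the vector-valued maximal inequality and a commutator estimate of Calder\'on type. The time decay, the global smooth approximations and the uniqueness are drawn from \cite{AZ}. Two other approaches have appeared since. Gancedo and Garc\'ia-Ju\'arez \cite{GG} treat patches by means of H\"older bounds for even singular integrals of characteristic functions; see also \cite{GGL}. Liao and Zimmermann \cite{LZ} allow large jumps of the viscosity, for one nowhere vanishing vector field and under a smallness condition on the data. Their work is the closest to ours. They recover $\na u$ from the tangential derivative of $u$ and the shear stress, which they reach through a nonlocal unknown built from Riesz transforms. The good behaviour of tangential derivatives and normal fluxes is also the basis of the regularity theory of laminates \cite{CKV,CDX}.

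Our simplification is to use the whole normal stress, pressure included, after subtracting the constant viscosity solution with the same force. The remaining stress $\tau$ is small in $L^p$ and \emph{divergence free}. Hence all derivatives of $\tau X^\perp$ are given, up to terms in $\na X$, by entries of $\p_X\tau$. The latter is controlled by differentiating the equation once along $X$, so $\p_X$ never has to be commuted with a singular integral. This argument fills Section \ref{S5}. The continuity argument of Section \ref{S6} then involves a single scalar quantity.

The other steps adapt known ideas, and we prove them in full. The energy estimates for the material derivative go back to Hoff \cite{Hoff} and follow the computations of \cite{PZ}, with H\"older's inequality in place of Hardy--BMO duality. Decay is obtained from the backward equation, as Danchin \cite{Dan} does for constant viscosity. The approximation scheme is a variant of that of \cite[Section 2.4]{Lions}; it is used in \cite{PW}, as is the subtraction of the constant viscosity solution. Uniqueness follows the Lagrangian method of Danchin and Mucha \cite{DM}.

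\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$, $\|\cdot\|=\|\cdot\|_2$ and $H^\infty=\bigcap_kH^k$. The space $C_b^\infty$ consists of the smooth functions that are bounded together with all their derivatives. Our conventions are $(\na u)_{ij}=\p_ju^i$, $(\dive S)^i=\p_jS_{ij}$, $Y^\perp=(-Y^2,Y^1)$, $\QQ=\na\Delta^{-1}\dive$ and $\PP=\Id-\QQ$. Constants $C$, and those implicit in $\lesssim$, depend at most on $m$, $M$ and the exponents. Constants $C_0$ are as in Theorem \ref{thm}.

We use the following classical facts. The operator $\na^2\Delta^{-1}$ is bounded on $L^r$ for $1<r<\infty$, and $\na\Delta^{-1}$ maps $L^{4/3}$ to $L^4$ (see \cite{St}). Besides the Sobolev embeddings, we need
\begin{equation}\label{GN}
\|f\|_r\lesssim\|f\|^{\frac2r}\|\na f\|^{1-\frac2r}\quad(2\le r<\infty),\qquad
\|f\|_\infty\lesssim\|f\|_p^{1-\frac2p}\|\na f\|_p^{\frac2p}\quad(p>2).
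\end{equation}
Finally, a solenoidal field in $L^1(0,T;W^{1,\infty})$ has a bi-Lipschitz, area preserving flow $\Phi$, and the only bounded weak solution of the associated transport equation with datum $f_0$ is $f_0\circ\Phi^{-1}$ (see \cite{DL}).

\section{Outline of the proof}\label{S2}

Let $Y$, $f$ be vector fields with $\dive Y=0$, and let $S$ be a matrix field. Then
\begin{equation}\label{id}
\na\p_Yf=\p_Y\na f+\na f\,\na Y,\qquad \dive\p_YS=\p_Y\dive S+\dive(S\,\na Y^T).
\end{equation}
In the second identity both sides have $i$-th component $\p_j\p_k(Y^kS_{ij})$. It therefore holds in the sense of distributions if $S$ is smooth and $Y\in W^{1,p}_{\rm loc}$.

Fix $j\in C_c^\infty$, non-negative with integral one, and let $J$ be the convolution with $j_\eta=\eta^{-2}j(\cdot/\eta)$. We have
\[
[\p_Y,J]f(x)=\int\bigl(Y(x)-Y(x-y)\bigr)\cdot\na j_\eta(y)\,f(x-y)\,dy .
\]
So Minkowski's inequality gives Friedrichs' bound, uniformly in $\eta$:
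\begin{equation}\label{Fr}
\|[\p_Y,J]f\|_r\le C\|\na Y\|_{r_1}\|f\|_{r_2},\qquad 1/r=1/r_1+1/r_2\le 1.
\end{equation}

Given a solenoidal drift $v$, consider the linear system
\begin{equation}\label{L}
D_t\rho=D_t\nu=0,\qquad \rho D_tu-\dive\bigl(2\nu\cM(u)\bigr)+\na\Pi=0,\qquad \dive u=0,
\end{equation}
where now $D_t=\p_t+v\cdot\na$. We write $\dot u=D_tu$. Our approximation of \eqref{INS} is \eqref{L} together with
\begin{equation}\label{app}
v=Ju,\qquad (\rho,\nu,u)|_{t=0}=\bigl(J\rho_0,\,J(\mu(\rho_0)),\,Ju_0\bigr).
\end{equation}
The viscosity $\nu$ is thus an independent unknown, with $\|\nu-1\|_\infty\le\e_0$, and $m\le\rho\le M$. Since $\kappa_0\ge1$, we may and do assume that $\e_0\le\frac12$ is below any given threshold that depends only on $p$. The following routine result is proved in Appendix \ref{SA}.

\begin{prop}\label{Papp}
{\rm(i)} Let $v\in C([0,T];H^\infty)$ be solenoidal. Let $\rho(0),\nu(0)\in C_b^\infty$ have positive lower bounds, and let $u(0)\in H^\infty$ be solenoidal. Then \eqref{L} has a unique solution with $u\in C^1([0,T];H^\infty)$.

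{\rm(ii)} For every $\eta>0$, the system \eqref{L}--\eqref{app} has a global solution with $u\in C^2(\R^+;H^\infty)$.
\end{prop}

To a bounded function $\nu$ and a solenoidal field $u\in H^1$ we associate
\begin{equation}\label{sig}
q:=\Delta^{-1}\dive\dive\bigl(2\nu\cM(u)\bigr),\qquad \sigma:=2\nu\cM(u)-q\,\Id,
\end{equation}
so that $\dive\sigma=\PP\dive(2\nu\cM(u))$. We also set
\[
h:=\|\na u\|_p+\|\dive\sigma\|_p,\qquad A:=h+\|\na u\|_\infty+\|q\|_\infty .
\]
With $\pi:=\Pi-q$, the momentum equation of \eqref{L} becomes
\begin{equation}\label{mom}
\rho\dot u=\dive\sigma-\na\pi,\qquad \dive\sigma=\PP(\rho\dot u),\qquad \na\pi=-\QQ(\rho\dot u).
\end{equation}
Sections \ref{S3} and \ref{S4} contain the energy estimates, in which $X$ plays no role.

\begin{prop}\label{Pen}
The solution of \eqref{L}--\eqref{app} satisfies \eqref{dec1} and \eqref{dec2}, with $D_t=\p_t+v\cdot\na$, uniformly in $\eta$. Furthermore
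\begin{equation}\label{hint}
\|\na u(t)\|_4\le C_0t^{-1/4},\qquad \|h\|_{L^1(\R^+)}+\|\sqrt t\,h\|_{L^2(\R^+)}\le C_1,
\end{equation}
where $C_1$ depends on the same quantities as $c_0$.
\end{prop}

The heart of the proof is a stationary estimate, proved in Section \ref{S5}. Put
\[
\|Y\|_\nu:=\|Y\|_\infty+\|\na Y\|_p+\|\p_Y\nu\|_{L^p+L^\infty},\qquad
\kappa(X,\nu):=\frac{\sup_\la\|X_\la\|_\nu}{I(X)}\ge1 .
\]

\begin{prop}\label{Pkey}
Let $u\in H^\infty$ be solenoidal. Let $\nu\in C_b^\infty$ satisfy $\|\nu-1\|_\infty\le\e$, where $\e$ is small in terms of $p$ only. Then for every solenoidal $Y\in L^\infty\cap\dot W^{1,p}$ and every non-degenerate family $X$ of such fields,
\begin{align}
\|\p_Y\na u\|_p&\le C\|Y\|_\nu\,A,\label{key1}\\
A&\le Ch+C\e^{1-\frac2p}\kappa(X,\nu)\,A.\label{key2}
\end{align}
\end{prop}

Let $\Phi$ be the flow of $v$, and define the transported fields by
\begin{equation}\label{push}
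X_\la(t,\Phi(t,y))=\na\Phi(t,y)X_\la(y).
\end{equation}
In Section \ref{S6} we combine the last two propositions to obtain the Lipschitz bound.

\begin{prop}\label{Plip}
If $c_0$ is small enough, the solution of \eqref{L}--\eqref{app} satisfies $A(t)\le Ch(t)$ for all $t\geq0$. The fields $X_\la(t)$ are bounded in $L^\infty\cap\dot W^{1,p}$ uniformly in $t$, $\la$ and $\eta$.
\end{prop}

The last ingredient is proved in Section \ref{S7}.

\begin{prop}\label{Puni}
Let $(\bar\rho,\bar u)$ solve \eqref{INS} on $[0,T]$, with $m\le\bar\rho\le M$, $\mu(\bar\rho)\ge\frac12$ and $\bar u_t\in L^2(L^2)$. Let $\bar q$ be given by \eqref{sig} with $\nu=\mu(\bar\rho)$, and set
\[
k:=\|\na\bar u\|_\infty+\|\bar q\|_\infty+\|\bar u_t+\bar u\cdot\na\bar u\|_4 .
\]
Assume that $k\in L^1(0,T)$, $\sqrt t\,k\in L^2(0,T)$ and $t^{1/4}\|\bar u\|_\infty\in L^\infty(0,T)$. Then every solution $(\rho,u)$ with the same data and with $\na u\in L^1(0,T;L^\infty)$ coincides with $(\bar\rho,\bar u)$.
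\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
We mark the approximate solutions with a superscript $\eta$. By Propositions \ref{Pen} and \ref{Plip},
\begin{equation}\label{Aint}
\|A^\eta\|_{L^1(\R^+)}+\|\sqrt t\,A^\eta\|_{L^2(\R^+)}\le CC_1 .
\end{equation}
The family $u^\eta$ is bounded in $L^\infty(H^1)$, and $u^\eta_t$ is bounded in $L^2(L^2)$. Along a sequence $\eta\to0$, both $u^\eta$ and $v^\eta$ therefore converge to some $u$ in $C([0,T];L^2(B))$, for all $T$ and all balls $B$. By \eqref{Aint}, $\na u\in L^1(\R^+;L^\infty)$. By interpolation, $v^\eta$ is bounded in $L^1(0,T;L^\infty)$ and tends to $u$ in $L^1(0,T;L^\infty(B))$.

Gronwall's lemma now shows that $\Phi^\eta$ and $(\Phi^\eta)^{-1}$ converge locally uniformly to the flow $\Phi$ of $u$ and to its inverse. All these maps preserve area and have uniformly bounded Lipschitz constants. Approximating the data in $L^1_{\rm loc}$ by continuous functions, we deduce that for each $t$
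\[
\rho^\eta\to\rho:=\rho_0\circ\Phi^{-1},\qquad \nu^\eta\to\mu(\rho_0)\circ\Phi^{-1}=\mu(\rho)
\]
boundedly and in $L^1_{\rm loc}$. We can thus pass to the limit in the weak form of \eqref{L}, and $(\rho,u)$ solves \eqref{INS}. Also $\dot u^\eta\rightharpoonup u_t+u\cdot\na u$ and $q^\eta\rightharpoonup q$ in $L^2(L^2)$. By weak lower semicontinuity, the limit inherits \eqref{dec1}, \eqref{dec2}, \eqref{hint} and \eqref{Aint}.

These bounds imply the hypotheses of Proposition \ref{Puni} for every $T$. Indeed $\|u\|_\infty\lesssim\|u\|_4+\|\na u\|_4$, and $t^{1/4}\|D_tu\|_4\in L^2(\R^+)$ by \eqref{GN}. Uniqueness follows.

Define $X_\la(t)$ by \eqref{push} with the limit flow. Since $\na\Phi^\eta\rightharpoonup\na\Phi$ weakly-$*$ in $L^\infty$, for every test field $\varphi$
\[
\int X^\eta_\la(t)\cdot\varphi\,dx=\int(\na\Phi^\eta X_\la)\cdot(\varphi\circ\Phi^\eta)\,dy\longrightarrow\int X_\la(t)\cdot\varphi\,dx .
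\]
By Proposition \ref{Plip} the fields $X_\la^\eta(t)$ are equicontinuous, so the convergence is locally uniform. Hence the $X_\la(t)$ are solenoidal and uniformly bounded in $L^\infty\cap\dot W^{1,p}$. The uniform Lipschitz bounds on $\Phi^\eta$ and its inverse give, for some $L$ and all $t,\la,y$,
\[
L^{-1}|X_\la(y)|\le|X_\la(t,\Phi(t,y))|\le L|X_\la(y)| .
\]
This yields $I(X(t))\ge I(X)/L$ and $\|X_\la(t)\|_p\le L\|X_\la\|_p$. Finally, for a scalar test function $\varphi$,
\[
\int\mu(\rho(t))\,X_\la(t)\cdot\na\varphi\,dx=\int\mu(\rho_0)\,X_\la\cdot\na(\varphi\circ\Phi)\,dy=-\int\p_{X_\la}\mu(\rho_0)\,(\varphi\circ\Phi)\,dy .
\]
So $\p_{X_\la(t)}\mu(\rho(t))=(\p_{X_\la}\mu(\rho_0))\circ\Phi^{-1}$, which is bounded by $C_{\mu,X}$.
\end{proof}

\section{The basic energy estimate}\label{S3}

We first recall the $L^r$ estimate for the Stokes system. If $1<r<\infty$ and $\na\phi,s,F\in L^r$, then
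\begin{equation}\label{Stokes}
\dive\bigl(2\cM(\phi)-s\,\Id\bigr)=\dive F\quad\Longrightarrow\quad\|\na\phi\|_r+\|s\|_r\le C_r\bigl(\|F\|_r+\|\dive\phi\|_r\bigr).
\end{equation}
Indeed $s=2\dive\phi-\Delta^{-1}\dive\dive F$, and then $\Delta\phi=\dive F+\na(s-\dive\phi)$.

Let $u\in H^\infty$ be solenoidal, and let $\nu\in C_b^\infty$ satisfy $\|\nu-1\|_\infty\le\e\le\frac12$. Let $U$ be the constant viscosity velocity produced by the force $\dive\sigma$, that is, $\na U=\na\Delta^{-1}\dive\sigma\in H^\infty$. It is solenoidal because $\dive\dive\sigma=0$. Put
\begin{equation}\label{tau}
w:=u-U,\qquad \tau:=\sigma-2\cM(U)=2\cM(w)-q\,\Id+2(\nu-1)\cM(u).
\end{equation}
Then $\dive w=0$ and $\dive\tau=0$, so \eqref{Stokes} gives
\begin{equation}\label{rem}
\|\na w\|_r+\|q\|_r+\|\tau\|_r\le C_r\,\e\|\na u\|_r .
\end{equation}
If $C_r\e\le\frac12$, it follows that $\|\na u\|_r\le2\|\na U\|_r$. Since $\|\na U\|\lesssim\|\na u\|$ and $\|\na^2U\|\lesssim\|\dive\sigma\|$, we get from \eqref{GN}, for $r\ge2$,
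\begin{equation}\label{Lr}
\|\na u\|_r+\|q\|_r\lesssim\|\na u\|^{\frac2r}\|\dive\sigma\|^{1-\frac2r}.
\end{equation}
We use this only for $r=4$ and $r=p$.

For a solution of \eqref{L} with $m\le\rho\le M$ and $\|\nu-1\|_\infty\le\e_0$, set
\[
E_0=\int\rho|u|^2dx,\qquad E_1=2\int\nu|\cM(u)|^2dx,\qquad E_2=\int\rho|\dot u|^2dx .
\]
The identity $2\|\cM(f)\|^2=\|\na f\|^2+\|\dive f\|^2$ shows that $E_1$ is comparable to $\|\na u\|^2$. By \eqref{mom} and \eqref{Lr},
\begin{equation}\label{L4}
\|\na u\|_4^2+\|q\|_4^2\lesssim\Theta:=(E_1E_2)^{1/2}.
\end{equation}

\begin{lem}\label{Len}
The solutions given by Proposition \ref{Papp}{\rm(i)} satisfy
\begin{equation}\label{en}
E_0'+2E_1=0,\qquad E_1'+E_2\le C\bigl(\|\na v\|^2+\|v\|_4^4\bigr)E_1 .
\end{equation}
\end{lem}

\begin{proof}
Testing the momentum equation with $u$ gives the first relation. For the second we test \eqref{mom} with $\dot u$. We have $\na\dot u=D_t\na u+\na u\na v$ and $\sigma:D_t\na u=D_t(\nu|\cM(u)|^2)$, and $u_t$ is orthogonal to $\na\pi$. Hence
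\begin{align*}
\tfrac12E_1'+E_2&=-\int\sigma:(\na u\na v)\,dx-\int\na\pi\cdot(v\cdot\na u)\,dx\\
&\lesssim\|\na v\|\,\Theta+E_2^{1/2}\|v\|_4\,\Theta^{1/2}.
\end{align*}
Young's inequality concludes the proof.
\end{proof}

All time weights will be handled by one form of Gronwall's lemma. Let $y,d,\beta\ge0$ satisfy $y'+d\le\beta y$ and $\int\beta\,dt\le C_0$, and let $\omega\ge0$ be smooth and non-decreasing. Then, with a new $C_0$,
\begin{equation}\label{W}
\sup_t\,\omega y+\int\omega d\,dt\le C_0\Bigl(\omega(0)y(0)+\int\omega'y\,dt\Bigr).
\end{equation}

\begin{proof}[Proof of \eqref{dec1} for the approximate solutions]
By \eqref{en} and \eqref{GN}, and because $v=Ju$,
\begin{equation}\label{beta}
\sup_tE_0+\int_0^\infty E_1\,dt\le C_0,\qquad \|\na v\|^2+\|v\|_4^4\le C_0E_1 .
\end{equation}
Fix $T>0$. Solve \eqref{L} on $[0,T]$ with drift $-v(T-\cdot)$ and initial data $(\rho,\nu,u)(T)$, and then reverse time. This produces a solenoidal field $\varphi$ with $\varphi(T)=u(T)$ and
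\[
\PP\bigl(\rho D_t\varphi+\dive(2\nu\cM(\varphi))\bigr)=0 .
\]
Apply Lemma \ref{Len} to the reversed problem, and use \eqref{beta} and \eqref{W} with $\omega=t$. We obtain
\[
\|\varphi(0)\|+\sqrt T\,\|\na\varphi(0)\|\le C_0\|u(T)\| .
\]
The equations for $u$ and $\varphi$ show that $\int\rho u\cdot\varphi\,dx$ is constant in time. Therefore
\[
E_0(T)\le\|(\rho u)(0)\|_{\dot H^{-2\delta}}\|\varphi(0)\|_{\dot H^{2\delta}}\le C_0T^{-\delta}\|(\rho u)(0)\|_{\dot H^{-2\delta}}\|u(T)\| .
\]
Since $L^{2/(1+2\delta)}\subset\dot H^{-2\delta}$ and $H^1\subset L^{1/\delta}$,
\[
\|(\rho u)(0)\|_{\dot H^{-2\delta}}\le\|u_0\|_{\dot H^{-2\delta}}+C\|\rho_0-1\|\,\|u_0\|_{1/\delta}\le C_0 .
\]
Hence $E_0(t)\le C_0\jt^{-2\delta}$.

Now apply \eqref{W} to the two relations in \eqref{en}, first with $\omega=(1+t)^{2\gamma}$ and then with $\omega=(1+t)^{1+2\gamma}$. This gives in turn
\begin{equation}\label{w1}
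\int_0^\infty\jt^{2\gamma}E_1\,dt\le C_0,\qquad \sup_t\,\jt^{1+2\gamma}E_1+\int_0^\infty\jt^{1+2\gamma}E_2\,dt\le C_0 .
\end{equation}
In particular
\begin{equation}\label{w2}
\int_0^\infty\jt^{1+2\gamma}(E_2+E_1^2)\,dt\le C_0 .
\end{equation}
This also bounds $u_t=\dot u-v\cdot\na u$, because $\|v\cdot\na u\|^2\le C_0E_1^{1/2}\Theta\le C_0(E_2+E_1^2)$.
\end{proof}

\section{The energy estimate of $D_tu$}\label{S4}

\begin{lem}\label{LDt}
For the solution of \eqref{L}--\eqref{app} there is a function $\mathcal E(t)$, comparable to $E_2+E_1^2$ with constants $C_0$, such that
\[
\mathcal E'+\tfrac12\|\na\dot u\|^2\le C_0E_1\mathcal E .
\]
\end{lem}

\begin{proof}
Because $\dive u_t=0$, we can take $\pi=-\Delta^{-1}\dive\bigl((\rho-1)u_t+\rho v\cdot\na u\bigr)$. As $\rho-1\in C^1(\R^+;L^2)$, this gives $\Pi\in C^1(\R^+;L^4)$, which justifies the integrations by parts below.

Let $S=2\nu\cM(u)-\Pi\,\Id$, so that $\rho\dot u=\dive S$. By \eqref{id},
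\[
\rho D_t\dot u=\dive\bigl(D_tS-S\na v^T\bigr).
\]
We test this with $\dot u$, using $D_t\na u=\na\dot u-\na u\na v$ and $\dive\dot u=\tr(\na u\na v)$. With $B=\int\Pi\tr(\na u\na v)\,dx$ and $\dot v=D_tv$, the term containing $D_t\Pi$ is
\[
\int D_t\Pi\,\dive\dot u\,dx=B'-\int\Pi\bigl(\tr(\na v\na\dot u)+\tr(\na u\na\dot v)-2\tr(\na u(\na v)^2)\bigr)dx .
\]
The last trace vanishes. Indeed, the square of the trace free $2\times2$ matrix $\na v$ is a multiple of $\Id$, and $\tr\na u=0$. We arrive at
\begin{equation}\label{E2}
\begin{split}
(\tfrac12E_2-B)'+2\int\nu|\cM(\dot u)|^2dx={}&2\int\nu\bigl(\cM(\dot u):(\na u\na v)+\cM(u):(\na\dot u\na v)\bigr)dx\\
&-\int\Pi\bigl(2\tr(\na v\na\dot u)+\tr(\na u\na\dot v)\bigr)dx .
\end{split}
\end{equation}

By \eqref{L4}, the first integral on the right is at most $C\Theta\|\na\dot u\|$. For the second, let $a\in\{u,v\}$ and $b\in\{\dot u,\dot v\}$. Since $\dive a=0$, we have $\tr(\na a\na b)=\dive(a\cdot\na b-a\dive b)$. Split $\Pi=q+\pi$ and integrate by parts in the term with $\pi$. Using $\|\na\pi\|_4\lesssim\|\dot u\|_4$, \eqref{GN} and \eqref{beta}, we find
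\[
\Bigl|\int\Pi\tr(\na a\na b)\,dx\Bigr|\lesssim\bigl(\|q\|_4\|\na a\|_4+\|\na\pi\|_4\|a\|_4\bigr)\|\na b\|\le C_0\bigl(\Theta+\Theta^{\frac12}\|\na\dot u\|^{\frac12}\bigr)\|\na b\| .
\]
Moreover $\na\dot v=J(\na\dot u-\na u\na v)+[\p_v,J]\na u+(\na v)^2$, so \eqref{Fr} gives $\|\na\dot v\|\lesssim\|\na\dot u\|+\Theta$. The right side of \eqref{E2} is therefore at most $\frac14\|\na\dot u\|^2+C_0\Theta^2$. Since $\nu\ge\frac12$,
\[
(E_2-2B)'+\tfrac12\|\na\dot u\|^2\le C_0E_1E_2 .
\]

The same splitting of $\Pi$ gives
\[
|B|\lesssim\|\na v\|\,\Theta+\|\dot u\|\,\|v\|_4\,\Theta^{1/2},\qquad\text{hence}\qquad |B|\le\tfrac14E_2+C_0E_1^2 .
\]
By \eqref{en} and \eqref{beta} we also have $(E_1^2)'\le C_0E_1^3$. It suffices to take $\mathcal E=E_2-2B+KE_1^2$ with $K$ large.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{Pen}]
Apply \eqref{W} to Lemma \ref{LDt} with $\omega=t(1+t)^{1+2\gamma}$. The right side is bounded by \eqref{w2}, and \eqref{dec2} follows. The first bound in \eqref{hint} then comes from \eqref{L4}.

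For the second, take $\gamma=\frac12(\delta+\frac1p)$ and $\theta(t)=t^{\frac1p-\frac12}\jt^{-\frac12-\gamma}$. By \eqref{Lr}, \eqref{GN}, \eqref{dec1} and \eqref{dec2},
\[
h\lesssim\|\na u\|^{\frac2p}\|\dot u\|^{1-\frac2p}+\|\dot u\|^{\frac2p}\|\na\dot u\|^{1-\frac2p}\le C_0\,\theta(t)\,(1+f(t)),
\]
where $f=\jt^{\frac12+\gamma}(\|\dot u\|+\sqrt t\,\|\na\dot u\|)$ has $L^2(\R^+)$ norm at most $C_0$. Since $\gamma>1/p$, we have $\theta\in L^1\cap L^2$ and $\sqrt t\,\theta\in L^2\cap L^\infty$. This proves \eqref{hint}.
\end{proof}

\section{$L^\infty$ estimate of the velocity gradient}\label{S5}

\begin{proof}[Proof of Proposition \ref{Pkey}]
Let $U$, $w$ and $\tau$ be as in \eqref{tau}. By \eqref{rem} and the definition of $U$, we have $\|\na U\|_{W^{1,p}}\lesssim h$. Therefore
\begin{equation}\label{U}
\|\na U\|_\infty\lesssim h,\qquad \|\na w\|_\infty+\|\tau\|_\infty\lesssim A .
\end{equation}

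\smallskip
\noindent$\bullet$ \underline{The tangential derivatives.}
Applying $\p_Y$ to \eqref{tau} gives
\begin{gather*}
\p_Y\tau=2\cM(\p_Yw)-(\p_Yq)\,\Id+F,\\
F=2(\nu-1)\p_Y\cM(u)+2(\p_Y\nu)\cM(u)-\na w\na Y-(\na w\na Y)^T .
\end{gather*}
Thus $\|F\|_p\lesssim\e\|\p_Y\na u\|_p+\|Y\|_\nu A$. Since $\tau$ and $w$ are divergence free, \eqref{id} gives
\[
\dive\p_Y\tau=\dive(\tau\na Y^T),\qquad \dive\p_Yw=\tr(\na w\na Y).
\]
So \eqref{Stokes}, with $\phi=\p_Yw$ and $s=\p_Yq$, yields
\[
\|\na\p_Yw\|_p+\|\p_Y\tau\|_p\lesssim\e\|\p_Y\na u\|_p+\|Y\|_\nu A .
\]
On the other hand, $\p_Y\na u=\na\p_Yw-\na w\na Y+\p_Y\na U$, and the last two terms are bounded in $L^p$ by $C\|Y\|_\nu A$. All these norms are finite, so for $\e$ small we can absorb the term containing $\e$:
\begin{equation}\label{tan}
\|\p_Y\na u\|_p+\|\na\p_Yw\|_p+\|\p_Y\tau\|_p\lesssim\|Y\|_\nu A .
\end{equation}
In particular \eqref{key1} holds.

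\smallskip
\noindent$\bullet$ \underline{The normal stress.}
Any divergence free field $V$ in the plane satisfies
\[
\p_1V\cdot Y^\perp=\p_YV^2,\qquad \p_2V\cdot Y^\perp=-\p_YV^1 .
\]
Applying this to the rows of $\tau$, we get $|\na(\tau Y^\perp)|\lesssim|\p_Y\tau|+|\tau||\na Y|$. By \eqref{U}, \eqref{tan} and \eqref{rem}, the pair $Z_Y:=(\p_Yw,\tau Y^\perp)$ then satisfies
\[
\|\na Z_Y\|_p\lesssim\|Y\|_\nu A,\qquad \|Z_Y\|_p\lesssim\e\|Y\|_\nu A .
\]
Hence $Z_Y$ is continuous and, by \eqref{GN},
\begin{equation}\label{Z}
\|Z_Y\|_\infty\lesssim\e^{1-\frac2p}\|Y\|_\nu A .
\end{equation}

\smallskip
\noindent$\bullet$ \underline{Recovery of the full gradient.}
Fix $x\in\R^2$, and choose $Y=X_\la$ with $|Y(x)|\ge I(X)/2$. Let $e=Y(x)/|Y(x)|$ and $n=e^\perp$. At the point $x$ we have $|\p_ew|+|\tau n|\lesssim\|Z_Y\|_\infty/I(X)$. The relations $\dive w=0$ and \eqref{tau} read
\begin{align*}
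n\cdot\p_nw&=-e\cdot\p_ew,\\
e\cdot\p_nw&=e\cdot\tau n-n\cdot\p_ew+O(\e|\na u|),\\
q&=2\,n\cdot\p_nw-n\cdot\tau n+O(\e|\na u|).
\end{align*}
With \eqref{Z} this gives
\[
|\na w(x)|+|q(x)|\lesssim\bigl(\e^{1-\frac2p}\kappa(X,\nu)+\e\bigr)A\lesssim\e^{1-\frac2p}\kappa(X,\nu)A .
\]
Since $\na u=\na U+\na w$ and $\|\na U\|_\infty\lesssim h$, we obtain \eqref{key2}.
\end{proof}

\section{The $L^1_t(\mathrm{Lip})$ estimate of the velocity field}\label{S6}

\begin{proof}[Proof of Proposition \ref{Plip}]
Let $N(t)=\int_0^tA\,dt'$, which is finite and continuous because $u$ is smooth. Let $Y(t)$ be one of the fields $X_\la(t)$. The flow $\Phi$ is smooth in space and preserves area. So $Y(t)$ is solenoidal, belongs to $L^\infty\cap\dot W^{1,p}$, and satisfies
\[
D_tY=\p_Yv,\qquad D_t(\p_Y\nu)=0 .
\]
The first equation gives $\|Y(t)\|_\infty\le e^{N(t)}\|Y(0)\|_\infty$ and $I(X(t))\ge e^{-N(t)}I(X)$. The second shows that $\|\p_Y\nu\|_{L^p+L^\infty}$ is constant in time. Initially
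\[
\p_Y\nu=J\p_Y\mu(\rho_0)+[\p_Y,J](\mu(\rho_0)-1),
\]
so this norm is at most $C_{\mu,X}+C\|\na Y(0)\|_p$, by \eqref{Fr}. Next, by \eqref{id},
\[
D_t\na Y=J\p_Y\na u+[\p_Y,J]\na u+\na v\na Y-\na Y\na v .
\]
By \eqref{key1} and \eqref{Fr}, the right side is bounded in $L^p$ by $CA\|Y\|_\nu$. Gronwall's lemma gives
\begin{equation}\label{Xt}
\sup_\la\|X_\la(t)\|_{\nu(t)}\le C\kappa_0I(X)e^{CN(t)},\qquad \kappa(X(t),\nu(t))\le C\kappa_0e^{CN(t)} .
\end{equation}

Insert this in \eqref{key2} and recall that $\e_0^{1-2/p}\kappa_0=c_0$. For some $C_*$ depending only on $p$,
\[
A(t)\le C_*h(t)+C_*c_0\,e^{C_*N(t)}A(t).
\]
Choose $c_0$ so that $C_*c_0\exp(3C_*^2C_1)\le\frac12$. On any interval $[0,T]$ where $N\le3C_*C_1$, we then have $A\le2C_*h$, and hence $N\le2C_*C_1$ by \eqref{hint}. By continuity these two bounds hold for all time. Together with \eqref{Xt}, this proves the proposition.
\end{proof}

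\section{Uniqueness}\label{S7}

\begin{proof}[Proof of Proposition \ref{Puni}]
In this section $D_t=\p_t+u\cdot\na$ and $\ell=k+\|\na u\|_\infty\in L^1(0,T)$, and constants may depend on $T$ and on both solutions. Let $\Phi,\bar\Phi$ be the flows of $u,\bar u$. The map $\Psi=\bar\Phi\circ\Phi^{-1}$ is bi-Lipschitz and preserves area. We have $\rho=\bar\rho\circ\Psi$ and $\nu:=\mu(\rho)=\mu(\bar\rho)\circ\Psi$. We compare $u$ with $a:=\bar u\circ\Psi\in L^\infty(H^1)$.

\smallskip
\noindent$\bullet$ \underline{The equation for $a$.}
Let $G=\na\Psi-\Id$. Since $(D_tf)\circ\Phi=\p_t(f\circ\Phi)$, we have
\begin{equation}\label{G}
D_ta=(\bar u_t+\bar u\cdot\na\bar u)\circ\Psi,\qquad D_tG=\na(a-u)-G\na u,\qquad G(0)=0 .
\end{equation}
In particular $\|G(t)\|\lesssim t$. As $\det\na\Psi=1$, the matrix $H:=(\na\Psi)^{-1}-\Id$ equals $(\tr G)\Id-G$, so it is linear in $G$. We use Piola's identity
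\[
(\dive f)\circ\Psi=\dive\bigl((\Id+H)(f\circ\Psi)\bigr).
\]
Composing the momentum equation \eqref{mom} for $\bar u$ with $\Psi$, we obtain
\begin{gather*}
\rho D_ta=\dive\bigl(2\nu\cM(a)+R_1\bigr)+R_2-\na(\bar\Pi\circ\Psi),\\
R_1=(\bar\sigma\circ\Psi)H^T+2\nu\bigl(\cM(\bar u)\circ\Psi-\cM(a)\bigr),\qquad R_2=G^T\bigl((\na\bar\pi)\circ\Psi\bigr).
\end{gather*}
Since $\na a=((\na\bar u)\circ\Psi)(\Id+G)$ and $\|\na\bar\pi\|_4\lesssim k$,
\begin{equation}\label{R}
\|R_1\|+\|R_2\|_{4/3}+\|\dive a\|\lesssim k\|G\| .
\end{equation}

\smallskip
\noindent$\bullet$ \underline{The gradient part of $a$.}
Let $b=\QQ a$. By \eqref{R}, $\|\na b\|=\|\dive a\|\lesssim k\|G\|$. By Piola's identity $(\Id+H)a$ is solenoidal, so $b=-\QQ(Ha)$. For $f\in L^2$ we have
\[
[u\cdot\na,\QQ]f=\PP(u\cdot\na\QQ f)-\QQ(u\cdot\na\PP f)=-\PP(\na u^T\,\QQ f)-\QQ(\na u\,\PP f),
\]
because $u\cdot\na\QQ f+\na u^T\QQ f$ is a gradient and $u\cdot\na\PP f-\na u\,\PP f$ is solenoidal. Hence $D_tb=R_3+R_4$, where
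\[
R_3=-\QQ\bigl((D_tH)a\bigr)-[u\cdot\na,\QQ](Ha),\qquad R_4=-\QQ(HD_ta).
\]

Set $z=u-\PP a=u-a+b$. This field is solenoidal, lies in $L^\infty(H^1)$ and has zero initial value. By \eqref{G}, the bound on $\na b$ and $\|a\|_\infty\lesssim t^{-1/4}$,
\begin{equation}\label{R34}
\|D_tG\|\lesssim\|\na z\|+\ell\|G\|,\qquad \|R_3\|\lesssim t^{-\frac14}\bigl(\|\na z\|+\ell\|G\|\bigr),\qquad \|R_4\|_{4/3}\lesssim k\|G\| .
\end{equation}

\smallskip
\noindent$\bullet$ \underline{The energy estimate of $z$.}
Let $\mathcal V$ be the space of solenoidal $H^1$ fields. Subtracting the equations, we find that in $\mathcal V'$
\[
\p_t(\rho z)+\dive(\rho z\otimes u)-\dive\bigl(2\nu\cM(z)\bigr)=F:=-\dive\bigl(R_1+2\nu\cM(b)\bigr)-R_2+\rho(R_3+R_4).
\]
Here $F\in L^1(0,T;\mathcal V')$ by \eqref{R} and \eqref{R34}. We claim that, for almost every $t$,
\begin{equation}\label{ez}
\frac12\int\rho|z|^2dx+2\int_0^t\!\!\int\nu|\cM(z)|^2dx\,dt'=\int_0^t\langle F,z\rangle\,dt' .
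\end{equation}
We use a standard difference quotient argument (compare \cite[Chapter III]{Sh}). Let a subscript $+$ denote translation by $s$ in time. Then
\[
\int\bigl(\rho_+|z_+|^2-\rho|z|^2\bigr)dx=\langle\rho_+z_+-\rho z,\,z_++z\rangle-\int(\rho_+-\rho)\,z_+\cdot z\,dx .
\]
Divide by $s$ and let $s\to0$. We have $\p_t(\rho z)\in L^1(\mathcal V')$, $z\in L^\infty(\mathcal V)$, and $\p_t\rho=-\dive(\rho u)$ with $\rho u\in L^\infty(L^4)$. So the right side converges in $L^1_{\rm loc}(]0,T[)$ to
\[
2\langle\p_t(\rho z),z\rangle-\int\rho u\cdot\na|z|^2dx=2\langle F,z\rangle-4\int\nu|\cM(z)|^2dx .
\]
Also $\int\rho|z|^2dx\le\|\rho z\|_{\mathcal V'}\|z\|_{\mathcal V}$, which tends to $0$ as $t\to0$. This proves \eqref{ez}.

Put $y(t)^2=\|z\|_{L^\infty(0,t;L^2)}^2+\|\na z\|^2_{L^2(0,t;L^2)}$. The first bound in \eqref{R34} and Gronwall's lemma give $\|G(t)\|\lesssim\sqrt t\,y(t)$. Using $\|z\|_4\lesssim\|z\|_{H^1}$, we get
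\begin{align*}
|\langle F,z\rangle|&\le Ck\|G\|\,\|z\|_{H^1}+Ct^{-\frac14}\bigl(\|\na z\|+\ell\|G\|\bigr)\|z\|\\
&\le\tfrac14\|\na z\|^2+C\bigl(tk^2+t^{-\frac12}+\ell\bigr)y^2 .
\end{align*}
The coefficient of $y^2$ is integrable on $]0,T[$, and $2\int\nu|\cM(z)|^2dx\ge\frac12\|\na z\|^2$. So \eqref{ez} and Gronwall's lemma give $y=0$. Then $G=0$, $b=0$ and $u=a$. Finally $D_t(\Psi-x)=a-u=0$, so $\Psi$ is the identity and $(\rho,u)=(\bar\rho,\bar u)$.
\end{proof}

\appendix
\section{The approximate system}\label{SA}

\begin{proof}[Proof of Proposition \ref{Papp}]
(i) The flow of $v$ determines $\rho,\nu\in C^1([0,T];C_b^\infty)$. Let $\PP_n$ be the composition of $\PP$ with the Fourier truncation to $|\xi|\le n$. The operator $\PP_n\rho\PP_n$ is coercive on the range of $\PP_n$. Hence
\[
\PP_n\bigl(\rho u_t+\rho v\cdot\na u-\dive(2\nu\cM(u))\bigr)=0,\qquad u=\PP_nu,
\]
is a linear ordinary differential equation in that range, which we solve with the truncated datum. The identity $E_0'+2E_1=0$ still holds. Apply $\p^\alpha$ with $|\alpha|=i$ and test with $\p^\alpha u_t$. Leibniz' rule gives
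\[
\int\rho|\p^\alpha u_t|^2dx+\frac d{dt}\int\nu|\cM(\p^\alpha u)|^2dx\le K\bigl(\|u_t\|_{H^{i-1}}+\|u\|_{H^{i+1}}\bigr)\|\p^\alpha u_t\|+K\|u\|_{H^{i+1}}^2 ,
\]
where the term $\|u_t\|_{H^{i-1}}$ is absent if $i=0$. The constant $K$ depends only on $i$, $T$, the data and finitely many norms $\|v\|_{L^\infty(H^l)}$. By induction on $i$ and Gronwall's lemma, $u$ is bounded in $L^\infty(H^{i+1})$ and $u_t$ in $L^2(H^i)$, uniformly in $n$. Letting $n\to\infty$ gives a solution, which is unique by the energy identity.

Leibniz' rule also gives $\|f\|_{H^i}\le K\|\PP(\rho f)\|_{H^i}$ for solenoidal $f$. By the method of continuity, $\PP\rho$ is thus an isomorphism of the solenoidal subspace of $H^i$, and it is $C^1$ in time. The formula
\[
u_t=(\PP\rho)^{-1}\PP\bigl(\dive(2\nu\cM(u))-\rho v\cdot\na u\bigr)
\]
now shows that $u\in C^1([0,T];H^\infty)$, with bounds that depend on the same quantities as $K$. It also shows that $u$ is $C^2$ in time if $v$ is $C^1$.

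(ii) Fix $T$ and $\eta$. Let $\mathcal B$ be the set of solenoidal $f\in C([0,T];L^2)$ with $\|f(t)\|^2\le\frac Mm\|u_0\|^2$ for all $t$. For $f\in\mathcal B$, let $\Gamma f$ be the velocity given by (i) with $v=Jf$ and the data in \eqref{app}. The energy identity shows that $\Gamma\mathcal B\subset\mathcal B$. By (i), the functions $\rho,\nu,u,u_t$ and their space derivatives are bounded uniformly over $\mathcal B$.

Take $f_1,f_2\in\mathcal B$, and denote differences by a tilde, so that $\tilde f=f_1-f_2$. From $(\p_t+v_1\cdot\na)\tilde\rho=-\tilde v\cdot\na\rho_2$ and the same equation for $\tilde\nu$, we get $\|\tilde\rho(t)\|+\|\tilde\nu(t)\|\le K\int_0^t\|\tilde f\|\,dt'$. The field $\tilde u$ solves the momentum equation of \eqref{L} with coefficients $\rho_1,\nu_1,v_1$, zero datum, and force
\[
-\tilde\rho\,(\p_tu_2+v_2\cdot\na u_2)-\rho_1\tilde v\cdot\na u_2+\dive\bigl(2\tilde\nu\cM(u_2)\bigr).
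\]
Testing with $\tilde u$ gives $\|\tilde u(t)\|^2\le K\int_0^t\|\tilde f\|^2dt'$. Hence some power of $\Gamma$ is a contraction, and $\Gamma$ has a unique fixed point. For this fixed point $v=Ju$ is $C^1$ in time, so $u$ is $C^2$. Since $T$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
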